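\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\su}{\Delta_t}
\newcommand{\lu}{\Delta_\alpha}
\newcommand{\bu}{\Delta_\Omega}
\newcommand{\pu}{\Delta_{\mathrm{past}}}
\newcommand{\fu}{\Delta_{\mathrm{future}}}

\title[IF decoding by integration by parts]{Model agnostic decoding of leaky
integrate-and-fire, by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A leaky integrate-and-fire sampler emits a spike whenever the charge that it has
collected from a signal reaches a threshold. Carbajal and Romero showed that an
approximately bandlimited signal can be estimated from finitely many such spikes, even
if the leakage and the firing times are only approximately known. We give a short proof
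of their theorem, which consists in integrating by parts twice. The first integration
shows that their decoder is a low-pass filtered spike train and does not depend on the
leakage. The second expresses its error in terms of the charge stored in the sampler.
The resulting bound involves neither the leakage uncertainty nor the number of spikes,
and holds on a larger time interval.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Decoding the integrate-and-fire sampler}
Time encoders describe a signal by the instants at which certain events take place,
instead of by its values on a grid. In the leaky integrate-and-fire (IF) sampler, the
event is that a damped integral of the signal reaches a threshold, upon which the
integral is set back to zero. For encoders that are forced to fire often enough, exact
recovery of bandlimited signals goes back to Lazar and T\'oth \cite{LT04}. Without such
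forcing, a weak signal may produce no spike at all, and only approximate recovery is
possible.

Feichtinger, Pr\'incipe, Romero, Singh Alvarado and Velasco \cite{FPRAV12} recovered
bandlimited signals with a uniform error of the order of the threshold. They approximate
the damped primitive of the signal by a piecewise exponential function built from the
spikes, and then undo the integration with a suitable kernel. Carbajal and Romero
\cite{CR24} carried this approach much further. Their main theorem requires only
approximate bandlimitedness, and allows for a finite observation time, an uncertain
leakage and misplaced spikes. Its proof consists of two perturbation lemmas for the
piecewise exponential function (one of them in a Wiener amalgam norm), a four-step
analysis of the unperturbed case that includes an induction over the spikes, a
proposition combining these for unit bandwidth, and a rescaling argument.

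\subsection{Contribution}
We prove the main theorem of \cite{CR24} directly. The decoder studied there is a double
sum in which the nominal leakage appears twice, and the two occurrences cancel. What is
left is a sum of translates of one kernel. Hence there is no perturbation of the leakage
to analyze, and misplaced spikes are handled by the Lipschitz constant of the kernel. For
exact spikes, we work with the charge stored in the sampler, which is below the threshold
by definition, and treat the start of the measurement as one more reset. This gives an
exact formula for the error, with no recursion. A single pointwise bound on the charge
then covers the past, the observation window and the future.

The ingredients have precedents. Thao, Rzepka and Mi\'skowicz
\cite[Sections III-A and III-B]{TRM} use the low-pass filtered spike train as an
estimator, and observe that it is an aliasing-free version of the decoder of
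\cite{FPRAV12}, because leaky integration commutes with filtering. Step 1 below is that
observation, applied to the decoder of \cite{CR24}. That the damped primitive of the
signal minus its spike train stays below the threshold is the quantization formula of
Moser and Lunglmayr \cite{ML24}. Moving a derivative from a bounded state variable to the
reconstruction kernel is the standard argument for first-order sigma-delta modulation;
see Daubechies and DeVore \cite{DD03}. Finally, the setting, the margin at the ends of the
window and the elementary low-pass estimate \eqref{eq_low} come from \cite{CR24}. Our part
is to combine these ideas into a short proof with a sharper conclusion. No result from
these works is assumed.

\section{Results}
We keep the definitions and the notation of \cite{CR24}.

\subsection{The signal and the sampler}
A \emph{signal} is a function $f(x)=\int_\R \hat f(\xi)e^{2\pi i x\xi}\,d\xi$ with
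$\hat f\in L^1(\R)$. In particular, $f:\R\to\mathbb{C}$ is bounded and continuous. It has
\emph{bandwidth $\Omega>0$ with tolerance $\bu$} if
\[
\int_{|\xi|>\Omega}|\hat f(\xi)|\,d\xi\leq\bu .
\]
The sampler has a \emph{threshold} $\theta>0$ and a \emph{leakage} $\alpha>0$, and runs
during the \emph{observation window} $[0,T]$. Starting from $t_0=0$, the \emph{firing
time} $t_k$ is the first point of $(t_{k-1},T]$ at which
\begin{equation}\label{eq_fire}
\int_{t_{k-1}}^{t_k}f(y)e^{\alpha(y-t_k)}\,dy=\theta q_k
\qquad\text{for some } q_k\in\mathbb{C} \text{ with } |q_k|=1 .
\end{equation}
The number $q_k$ is the \emph{firing phase}. Since
$\theta\leq\|f\|_\infty(t_k-t_{k-1})$, there is a finite number $n\geq0$ of firings.

\subsection{Sources of uncertainty}\label{sec_u}
The decoder knows $n$ and the phases. About the leakage it knows that
$|\alpha-\alpha_0|\leq\lu$, where $\alpha_0-\lu>0$. In place of the firing times it
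receives numbers $0\leq t'_1<\dots<t'_n\leq T$, with \emph{spike uncertainty}
\[
\su:=\sum_{k=1}^n|t_k-t'_k| .
\]
The unobserved parts of the signal are measured by
\begin{align*}
\pu&:=\sup_{x\leq0,\ |\alpha'-\alpha_0|\leq\lu}
\Big|\int_{-\infty}^x f(y)e^{\alpha'(y-x)}\,dy\Big|,\\
\fu&:=\sup_{x>t_n,\ |\alpha'-\alpha_0|\leq\lu}
\Big|\int_{t_n}^x f(y)e^{\alpha'(y-x)}\,dy\Big|,
\end{align*}
and the \emph{logarithmic inference uncertainty} is the number $\sigma\geq0$ such that
\begin{equation}\label{eq_sigma}
\theta e^{\sigma}=\max\{\theta,\pu,\fu\}.
\end{equation}

\subsection{The bandwidth-based Ansatz}
Fix once and for all a smooth \emph{frequency cut-off} $\psi$ such that $\hat\psi=1$ on
$[-1,1]$, $\hat\psi=0$ outside $[-2,2]$, $|\hat\psi-1|\leq1$ on $\R$, and
\begin{equation}\label{eq_psi}
|\psi(x)|,\ |\psi'(x)|\leq C_\psi\, e^{-\sqrt{|x|}},\qquad x\in\R;
\end{equation}
see End Note 1. With $\psi_\Omega(x):=\Omega\psi(\Omega x)$ and $t'_{n+1}:=\infty$, the
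\emph{bandwidth-based Ansatz} is
\begin{equation}\label{eq_ansatz}
f_\Omega:=\theta\sum_{j=1}^n\sum_{k=1}^j q_k\,(\alpha_0\psi_\Omega+\psi_\Omega')*
\big(e^{\alpha_0(t'_k-\bullet)}1_{[t'_j,t'_{j+1})}\big).
\end{equation}
The result that we set out to prove is the following.

\begin{theo}[Carbajal and Romero {\cite[Theorem 2.1]{CR24}}]\label{th_main}
Let $f$ be a signal of bandwidth $\Omega\geq1$ with tolerance $\theta$, sampled on $[0,T]$
with threshold $\theta$ and subject to the uncertainties of Section \ref{sec_u}. Set
\[
T_1=\frac{\sigma}{\alpha_0-\lu}+\frac{4\sigma^2}{\Omega},\qquad
T_2=T-\frac{4\sigma^2}{\Omega}.
\]
Then
\[
\|f-f_\Omega\|_{L^\infty[T_1,T_2]}\leq C\theta\,(\alpha_0+\lu+\Omega)
\Big[1+n\frac{\lu}{\alpha_0-\lu}+\su\,(\alpha_0+n\Omega)\Big],
\]
where one can take $C=1+17C_\psi$.
\end{theo}

Our argument yields a stronger statement.

\begin{theo}\label{th_plus}
Let $f$ be a signal of bandwidth $\Omega>0$ with tolerance $\bu$, sampled on $[0,T]$ with
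threshold $\theta$ and subject to the uncertainties of Section \ref{sec_u}. Then
\begin{equation}\label{eq_train}
f_\Omega(t)=\theta\sum_{k=1}^n q_k\,\psi_\Omega(t-t'_k),\qquad t\in\R,
\end{equation}
and, whenever $4\sigma^2/\Omega\leq t\leq T-4\sigma^2/\Omega$,
\begin{equation}\label{eq_plus}
|f(t)-f_\Omega(t)|\leq\bu+C_\psi\,\theta\,\big(16\alpha+17\Omega+\Omega^2\su\big).
\end{equation}
\end{theo}

Some comments are in order.
\begin{itemize}\setlength{\itemsep}{0.6em}
\item (\emph{Leakage}): By \eqref{eq_train}, the Ansatz is the same function for every
$\alpha_0$. This explains an observation in \cite[Section 5]{CR24}, where leakage
uncertainty barely affected the numerical results, and the reason was left open.

\item (\emph{Spikes and window}): The factor $n$ in front of $\su$ and the waiting time
$\sigma/(\alpha_0-\lu)$ are not needed. The remaining term of order
$\theta(\alpha+\Omega)$ is unavoidable; see End Note 2.

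\item (\emph{Encoding}): Suppose that two signals of bandwidth $\Omega$ with tolerance
$\theta$ produce the same phases, at times $t_k$ and $t'_k$ respectively. Comparing both
with the function \eqref{eq_train}, we see that they differ by at most
$2\theta+C_\psi\theta(32\alpha+34\Omega+\Omega^2\su)$ on the smaller of their two windows.
This recovers the encoding guarantee \cite[Theorem 2.2]{CR24}.
\end{itemize}

Both theorems are proved in Section \ref{sec_proof}. Section \ref{sec_con} sums up, and
Section \ref{sec_notes} holds two side remarks on which the proof does not rely.

\section{Proof of main result}\label{sec_proof}
\subsection{Proof of Theorem \ref{th_plus}}
Fix $t\in\R$. For a constant $\beta$ and a differentiable function $w$, the product rule
gives
\begin{equation}\label{eq_rule}
\frac{d}{dx}\big[\psi_\Omega(t-x)\,w(x)\big]
=\psi_\Omega(t-x)\,(w'+\beta w)(x)-(\beta\psi_\Omega+\psi_\Omega')(t-x)\,w(x).
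\end{equation}
We integrate this identity twice. Both times $w$ and $w'$ are bounded, so by
\eqref{eq_psi} the integrals converge and there are no boundary terms at $\pm\infty$.

\subsubsection*{Step 1: the Ansatz}
Summing first over $j\geq k$ in \eqref{eq_ansatz}, we get
\[
f_\Omega(t)=\theta\sum_{k=1}^n q_k\int_{t'_k}^\infty
(\alpha_0\psi_\Omega+\psi_\Omega')(t-x)\,e^{\alpha_0(t'_k-x)}\,dx .
\]
The function $w(x)=e^{\alpha_0(t'_k-x)}$ satisfies $w'+\alpha_0w=0$ and $w(t'_k)=1$. By
\eqref{eq_rule}, the $k$-th integral is $\psi_\Omega(t-t'_k)$, which proves
\eqref{eq_train}.

\subsubsection*{Step 2: a formula for the error}
The points $t_0,\dots,t_n$ cut the line into intervals. Put $t_{-1}:=-\infty$,
$t_{n+1}:=\infty$, and define the \emph{charge} $v:\R\to\mathbb{C}$ by
\[
v(x):=\int_{t_{k-1}}^x f(y)e^{\alpha(y-x)}\,dy,
\qquad t_{k-1}<x\leq t_k,\quad k=0,\dots,n+1 .
\]
Then $|v|\leq\|f\|_\infty/\alpha$, and $v'+\alpha v=f$ inside each interval. The limit of
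$v$ from the right at each of $t_0,\dots,t_n$ is zero, while $v(t_k)=\theta q_k$ for
$1\leq k\leq n$ by \eqref{eq_fire}. Integrating \eqref{eq_rule} with $w=v$ and
$\beta=\alpha$ over each interval, and adding, we obtain
\begin{equation}\label{eq_error}
(\psi_\Omega*f)(t)-\theta\sum_{k=1}^n q_k\,\psi_\Omega(t-t_k)
=v(0)\,\psi_\Omega(t)+\int_\R(\alpha\psi_\Omega+\psi_\Omega')(t-x)\,v(x)\,dx .
\end{equation}

\subsubsection*{Step 3: the size of the charge}
Now let $4\sigma^2/\Omega\leq t\leq T-4\sigma^2/\Omega$. We claim that
\begin{equation}\label{eq_charge}
|v(x)|\leq\theta\,e^{\frac12\sqrt{\Omega|t-x|}},\qquad x\in\R .
\end{equation}
If $0<x\leq T$, then $|v(x)|\leq\theta$, because the sampler fires and resets as soon as
$|v|$ reaches $\theta$. For all other $x$ we have
$|v(x)|\leq\max\{\pu,\fu\}\leq\theta e^\sigma$ by \eqref{eq_sigma}, and also
$\Omega|t-x|\geq4\sigma^2$. This proves \eqref{eq_charge}. By \eqref{eq_psi} and
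\eqref{eq_charge}, the modulus of the right-hand side of \eqref{eq_error} is at most
\begin{equation}\label{eq_exact}
C_\psi\theta\,\Omega+C_\psi\theta\,(\alpha+\Omega)\int_\R
\Omega\,e^{-\frac12\sqrt{\Omega|t-x|}}\,dx=C_\psi\theta\,(16\alpha+17\Omega),
\end{equation}
since $\int_\R e^{-\frac12\sqrt{|s|}}\,ds=4\int_0^\infty re^{-r/2}\,dr=16$.

\subsubsection*{Step 4: conclusion}
It remains to compare the two terms on the left of \eqref{eq_error} with $f(t)$ and
$f_\Omega(t)$. First,
\begin{equation}\label{eq_low}
|f(t)-(\psi_\Omega*f)(t)|
\leq\int_\R|\hat f(\xi)|\,\big|1-\hat\psi(\xi/\Omega)\big|\,d\xi\leq\bu .
\end{equation}
Second, by \eqref{eq_train} and $\|\psi_\Omega'\|_\infty\leq C_\psi\Omega^2$,
\begin{equation}\label{eq_jitter}
\Big|\theta\sum_{k=1}^n q_k\,\psi_\Omega(t-t_k)-f_\Omega(t)\Big|
\leq C_\psi\theta\,\Omega^2\su .
\end{equation}
The sum of \eqref{eq_exact}, \eqref{eq_low} and \eqref{eq_jitter} gives \eqref{eq_plus}.
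\qed

\subsection{Proof of Theorem \ref{th_main}}
The interval $[T_1,T_2]$ lies in the window of Theorem \ref{th_plus}. Let
$A:=\alpha_0+\lu+\Omega$, so that $A\geq1$ and $A\geq\alpha+\Omega$. Note that
$\su\leq n\su$, as $\su=0$ when $n=0$. With $\bu=\theta$, the right-hand side of
\eqref{eq_plus} is therefore at most $(1+17C_\psi)\,\theta A\,[1+n\Omega\su]$, which does
not exceed the stated bound. \qed

\section{Conclusions}\label{sec_con}
The bandwidth-based Ansatz is the spike train passed through a low-pass filter. Its error
splits into the part of the signal that the filter removes, the displacement of the
spikes, and the filtered charge of the sampler. Each of these is bounded in one line, and
none of the bounds asks the decoder to know the leakage.

\section{End notes}\label{sec_notes}
\subsection{End note 1}
The cut-off is part of the data of both theorems, and our conditions on it are those of
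\cite{CR24}. For the existence of such functions see \cite{DH98} and
\cite[End Note 1]{CR24}. As in \cite{CR24}, the constant of Theorem \ref{th_main} is
absolute once $\psi$ has been fixed.

\subsection{End note 2}
The following variant of \cite[Example 1]{FPRAV12} shows that no decoder can improve on the
order $\theta(\alpha+\Omega)$. Let $\lu=0$, $s\in[0,T]$,
$\operatorname{sinc}(x)=\sin(\pi x)/(\pi x)$, and
\[
g(x)=\tfrac{\theta}{3}\,e^{i\pi\Omega(x-s)}
\operatorname{sinc}^2\big(\tfrac{\Omega}{2}(x-s)\big),\qquad f=g'+\alpha g .
\]
Then $\hat f$ is bounded and supported in $[0,\Omega]$, and for $a<b$,
\[
\Big|\int_a^b f(y)e^{\alpha(y-b)}\,dy\Big|=\big|g(b)-e^{\alpha(a-b)}g(a)\big|
\leq\tfrac{2\theta}{3}.
\]
Hence $f$ and $-f$ both have $\sigma=0$ and produce no spikes. For one of them, any
decoder errs at the point $s$ by at least
$|f(s)|=\frac{\theta}{3}|\alpha+i\pi\Omega|\geq\frac{\theta}{5}(\alpha+\Omega)$.

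\end{document}
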